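\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\thref}[1]{Theorem \ref{#1}}
\newcommand{\leref}[1]{Lemma \ref{#1}}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Finite heat kernel expansions on the plane}
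\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cL$ be a Laplace type operator on the Euclidean plane with an arbitrary
smooth matrix gauge field and matrix potential. We prove that the heat kernel
expansion of $\cL$ is finite if and only if a power of $\cL$ factors as
$\cL^p=\cM\tM$, where $\cM$ and $\tM$ are differential operators intertwining
$\cL$ with the free Laplacian. This solves Hadamard's problem on Huygens'
principle for systems whose coefficients depend on two space variables. In a
suitable gauge the coefficients of $\cL$ are rational expressions in finitely
many holomorphic and antiholomorphic functions. Arbitrary functions do occur:
every nonconstant meromorphic function gives a smooth irreducible
$2\times2$ system whose expansion has two terms. The criterion fails in
dimension three.
\end{abstract}

\maketitle

\section{Introduction and description of the main results}

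Let $z=x_1+ix_2$ and $w=x_1-ix_2$, so that $\Delta=\pd_z\pd_w$ is one quarter
of the usual Laplacian on the plane, and let
\begin{equation}\label{1.1}
\cL=\Delta+A(x)\pd_z+B(x)\pd_w+V(x),
\end{equation}
where $A$, $B$ and $V$ are smooth complex $d\times d$ matrices. We impose no
symmetry on $\cL$. Denote by $z',w'$ the coordinates of a second point $y$ and
put
$$\zeta=z-z',\qquad \omega=w-w',\qquad
\Gamma(x,y,t)=\frac{1}{\pi t}\,e^{-\zeta\omega/t}.$$
Near the diagonal, the short time expansion of the heat kernel of $\cL$ is
\begin{equation}\label{1.2}
\Gamma(x,y,t)H(x,y,t),\qquad H(x,y,t)=\sum_{n=0}^{\infty}H_n(x,y)t^n.
\end{equation}
By Hadamard's criterion \cite{Hadamard,Gu}, for odd $\nu\geq3$ the wave system
\begin{equation}\label{1.3}
\tfrac14\left(\pd_\tau^2-\pd_{x_3}^2-\dots-\pd_{x_\nu}^2\right)f=\cL f
\end{equation}
satisfies Huygens' principle exactly when $H_{(\nu-1)/2}=0$. Hadamard's problem
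for these systems thus asks when the sum in \eqref{1.2} is finite.

For scalar operators on the line the answer is known. The potentials are those
of Adler and Moser \cite{AM}, as Lagnese and Stellmacher \cite{LS,L} found for
the wave equation, and Iliev \cite{I} proved that $H_n=0$ if and only if
$\cL^{2n-1}$ is the square of a differential operator. In several variables
there are many examples \cite{BV,BL,CFV}, and matrix potentials with poles on
hyperplanes were studied in \cite{CGV}. The published converse statements known
to us concern scalar potentials and need an extra hypothesis. Berest \cite{B1}
treated homogeneous potentials of degree $-2$ in two variables. Chalykh, Feigin
and Veselov \cite{CFV} assumed that all $H_n$ are rational.

Our main result settles the problem in two variables for all the operators
\eqref{1.1}, with no such hypothesis.

\begin{Theorem}\label{th1.1}
For every point $x_0$ the following are equivalent.
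\begin{itemize}
\item[(i)] For some $n$ we have $H_n(x,y)=0$ for all $x$ and $y$ near $x_0$.
\item[(ii)] For some $p$ and $m$ there are matrix differential operators $\cM$
and $\tM$ of sizes $d\times m$ and $m\times d$, with smooth coefficients near
$x_0$, such that
\begin{equation}\label{1.4}
\cL\cM=\cM\Delta,\qquad \tM\cL=\Delta\tM,\qquad \cL^p=\cM\tM.
\end{equation}
\end{itemize}
If \eqref{1.4} holds, then $H_n=0$ for all $n>p$.
\end{Theorem}

On the line, the Darboux transformations leading to the Adler--Moser potentials
give a factorization \eqref{1.4}, and the square root in \cite{I} is
$\cM\,\pd_x\tM$. On the plane, \eqref{1.4} has similar consequences. Every
eigenfunction of $\cL$ with nonzero eigenvalue is the image under $\cM$ of a
free one, and $\cM S\tM$ commutes with $\cL$ whenever $S$ commutes with
$\Delta$. Berest \cite{B2} conjectured that Huygens' principle always comes from
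an intertwining relation with the free operator, see also \cite[Section IV]{BL}.
\thref{th1.1} proves a form of this prediction for the systems \eqref{1.3}. The
two forms are compared in Remark \ref{re4.2}.

The potentials in \cite{AM,BL,CFV} are rational. For systems, rationality has to
be replaced by the following property.

\begin{Theorem}\label{th1.2}
Suppose that the conditions of \thref{th1.1} hold. Then, on a dense open subset
of a neighborhood of $x_0$, there is an invertible matrix $\gamma(x)$ such that
the coefficients of $\gamma^{-1}\cL\gamma$ are rational expressions in finitely
many holomorphic functions of $z$ and finitely many holomorphic functions of
$w$.
\end{Theorem}

These functions can be arbitrary, and $\cL$ need not have any singularities.

\begin{Theorem}\label{th1.3}
Let $\Pi(x)$ be the orthogonal projector onto a holomorphic subbundle of the
trivial bundle with fiber $\C^d$, and let
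\begin{equation}\label{1.5}
\cL=\Delta-i\,\pd_{x_2}\circ\frac{\pd\Pi}{\pd x_1}.
\end{equation}
Then $H_2=0$, so \eqref{1.3} satisfies Huygens' principle for all odd
$\nu\geq5$. If $d=2$ and the subbundle is spanned by $(1,\phi(z))$, with $\phi$
meromorphic and nonconstant, then $\cL$ preserves no line subbundle, and it has
the gauge invariant
\begin{equation}\label{1.6}
\tr H_1(x,x)=\frac{2|\phi'|^2}{(1+|\phi|^2)^2}.
\end{equation}
\end{Theorem}

For instance, an elliptic function $\phi$ gives a smooth doubly periodic Huygens
system. The operators \eqref{1.5} have a unitary connection, but in general they
are not self-adjoint.

The proof of \thref{th1.1} starts from the observation that the equations
satisfied by $H$ as a function of $x$ involve the source point $y$ only
polynomially. In two dimensions their terminating solutions form a
finite-dimensional space, which is therefore defined over $\C(y)$. We describe
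these solutions near $x=y$ and find that they are meromorphic, apart from a
multiple of $\log(\omega/\zeta)$. The coefficient of this logarithm can be
computed as a residue on either of the lines $\zeta=0$ and $\omega=0$. One
computation shows that it is rational in $w'$, and the other that it is rational
in $z'$. This allows us to remove the logarithm, and the remaining solutions
give the intertwining operators.

Two ingredients come from earlier work. Nilpotency of the map
$K\mapsto\cL K-K\Delta$ as a source of intertwiners is Berest's idea \cite{B2},
and projective modules of such operators appear in \cite{BEG,BC}. The connection
in \eqref{1.5} is of a type known in the theory of unitons \cite{U} and of
transparent connections \cite{W,N,P}. We have not found its heat kernel, or its
relation to Huygens' principle, in the literature.

\section{Formal kernels and the transport equations}

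In this section we fix a formal calculus of kernels, reduce the problem to
analytic coefficients, and construct some singular solutions of the heat
equation.

For a Laurent series $U=\sum_kU_k(x,y)t^k$, the equation
$(\pd_t-\cL)(\Gamma U)=0$ in the variable $x$ is equivalent to
\begin{equation}\label{2.1}
(k+D)U_k=\cL U_{k-1},\qquad D=\zeta(\pd_z+B)+\omega(\pd_w+A).
\end{equation}
A power series solution which is smooth at $x=y$ is determined by $U_0(y,y)$,
and $H$ is the one with $H_0(y,y)=I$. The matrix $H_0$ is a parallel transport
along a segment, so it is invertible. If $H_n=0$, then all later coefficients
vanish too.

Let $R$ be a Laurent series in $t$ whose coefficients are smooth near the
diagonal. Laplace's method assigns to $\int\Gamma Rf\,dy$ the series
$e^{t\Delta_y}(Rf)|_{y=x}$. This is a Laurent series of differential operators
applied to $f$, and we say that $\Gamma R$ \emph{represents} that series. The
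correspondence respects $\pd_t$, transposition, and composition with
differential operators on either side. For $f=e^{az'+bw'}$ we get
$$e^{az+bw+tab}\,(e^{t\Delta_y}R)(x;z+tb,w+ta,t),$$
so the operator determines the Taylor series of $R$ along the diagonal. The
kernels $\Gamma$ and $\Gamma H$ represent $e^{t\Delta}$ and $e^{t\cL}$. In
particular, for analytic coefficients the formal transpose $\cL^T$ has Hadamard
coefficients $H_n(y,x)^T$.

\begin{Lemma}\label{le2.1}
Suppose that $H_n$ and its first derivatives vanish on the diagonal near $x_0$.
Then there is a smooth invertible matrix $\gamma$ near $x_0$ such that
$\gamma^{-1}\cL\gamma$ has real analytic coefficients.
\end{Lemma}

\begin{proof}
Conjugation by $\gamma$ replaces $H_n$ by $\gamma(x)^{-1}H_n\gamma(y)$. After
solving the Cauchy--Riemann system $\pd_w\gamma=-A\gamma$ locally, we may assume
that $A=0$. The derivatives of $H_n$ on the diagonal are differential
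polynomials in $B$ and $V$. By Duhamel's formula, their linear terms are those
of
$$\int_0^1e^{s(1-s)t\Delta}\bigl[tV-\zeta B-(1-s)t\,\pd_wB\bigr]
\bigl(y+s(x-y)\bigr)\,ds,$$
where $\Delta$ acts on $B$ and $V$ only. Hence on the diagonal
\begin{align*}
H_n&=c_n\Delta^{n-1}\bigl(V-\tfrac12\pd_wB\bigr)+\cdots,\\
(\pd_w-\pd_{w'})H_n&=c_n'\Delta^{n-1}\pd_w^2B+\cdots,
\end{align*}
where $c_n,c'_n>0$ and the dots denote nonlinear terms. Give the weights $1$,
$2$, $1$ to $B$, $V$ and each derivative. The two expressions are homogeneous of
weights $2n$ and $2n+1$, so their nonlinear terms are of lower order. Their
vanishing is therefore an analytic system which is elliptic in the sense of
Douglis and Nirenberg, with orders $2n$ for $B$ and $2n-1$ for $V$. Smooth
solutions of such systems are analytic \cite{Mo}.
\end{proof}

In the rest of this section and in the next one, $z$ and $w$ are independent
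complex variables, and $A$, $B$, $V$ are holomorphic in a bidisc $\B$ centered
at $0$. Then all $H_n$ are holomorphic in $\B\times\B$. For $z'w'\neq0$ we put
$$\ell=\log(1-w/w')-\log(1-z/z').$$
This is the branch of $\log(\omega/\zeta)-\log(w'/z')$ that vanishes at $x=0$.

\begin{Lemma}\label{le2.2}
Let $a$ and $b$ be integers with $a+b\leq0\leq\max(a,b)$. Then \eqref{2.1} has a
matrix solution
$$S^{a,b}=t^{-a-b}\zeta^a\omega^bH_0+\text{higher powers of }t,$$
whose coefficients are holomorphic in $\B\times\B$ except for poles along just
one of the sets $\zeta=0$ and $\omega=0$. Another solution is
$$S^{\log}=H\ell+\sum_{j=1}^\infty\frac{(-1)^{j-1}t^j}{j}
\left(\omega^{-j}\pd_{z'}^j-\zeta^{-j}\pd_{w'}^j\right)H.$$
\end{Lemma}

\begin{proof}
Differentiating $\Gamma U$ in $z'$ or $w'$ acts on $U$ by $X=\pd_{z'}+\omega/t$
or $Y=\pd_{w'}+\zeta/t$. Thus $X$ and $Y$ preserve the solutions of \eqref{2.1}.
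For $s\in\C$ define
$$X^sU=\sum_{j=0}^\infty\binom sj\left(\frac\omega t\right)^{s-j}\pd_{z'}^jU,$$
and define $Y^s$ in the same way. After division by $(\omega/t)^s$, each
coefficient of the heat equation for $\Gamma X^sU$ is a polynomial in $s$. It
vanishes for $s=0,1,2,\dots$, so $X^s$ preserves solutions for every $s$, and so
does $Y^s$. We take $S^{a,b}=X^bY^aH$ if $a\geq0$, and $S^{a,b}=Y^aX^bH$
otherwise. Finally, $S^{\log}$ differs from $\pd_s(X^s-Y^s)H|_{s=0}$ by
$H\log(w'/z')$.
\end{proof}

\section{Terminating solutions and their dependence on the source}

Throughout this section we assume that $H_{N+1}=0$. Let $\cO$ be the ring of
holomorphic functions of $x\in\B$, and let $\K$ be the field of meromorphic
functions of $y\in\B$. Denote by $\cR$ the ring of functions
$$\frac{f(x,y)}{\zeta^q\omega^qh(y)},\qquad
f\text{ and }h\text{ holomorphic in }\B\times\B\text{ and }\B,\quad h\neq0.$$
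Taylor expansion at $x=0$ places $\cR$ and $\ell$ in $\K[[z,w]]$. The
derivatives $\pd_z\ell=-1/\zeta$ and $\pd_w\ell=1/\omega$ lie in $\cR$, while
$\ell$ is transcendental over $\cR$ because of its monodromy.

We call a series in $\K[[z,w]]$ \emph{tame} if its coefficients are Laurent
polynomials in $z'$ and $w'$ whose total degrees are bounded above. The tame
series form a ring which contains $\cO[y]$ and is stable under $\pd_z$ and
$\pd_w$.

A \emph{terminating solution} is a column $U=\sum_{k=0}^NU_kt^k$ of formal
series in $x$ satisfying \eqref{2.1} for $0\leq k\leq N+1$, with
$U_{-1}=U_{N+1}=0$. Let $\cV$ and $\cV_\K$ be the spaces of terminating
solutions with coefficients in $\C(y)$ and in $\K$. The columns of $H$ lie in
$\cV_\K$.

\begin{Lemma}\label{le3.1}
The space $\cV$ is finite-dimensional over $\C(y)$, each of its elements is a
$\C(y)$-multiple of a tame one, and $\cV_\K=\cV\otimes_{\C(y)}\K$.
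\end{Lemma}

\begin{proof}
Fix a large $n$, and let $u_k$ be the homogeneous part of $U_k$ of degree $n-k$
in $x$. The part of degree $n-j-1$ of the $j$th equation \eqref{2.1} reads
\begin{equation}\label{3.1}
D_0u_j-\Delta u_{j-1}=F_j,\qquad D_0=-z'\pd_z-w'\pd_w,\qquad 0\leq j\leq N+1.
\end{equation}
Here $F_j$ involves only parts belonging to smaller values of $n$. It is a
linear combination of Taylor coefficients of $U_j$, multiplied by polynomials of
degree at most one in $y$, and of Taylor coefficients of $U_{j-1}$, multiplied
by constants.

Suppose first that $y=(1,1)$ and that all $F_j$ vanish. Then
$D_0^{k+1}u_k=0$ and $\Delta^{N+1-k}u_k=0$. The polynomials
$(\pd_z+\pd_w)^{N+1}$ and $(\pd_z\pd_w)^{N+1}$ are coprime, so the ideal they
generate contains all monomials of large degree. Thus the left side of
\eqref{3.1} is an injective function of $(u_0,\dots,u_N)$ for $n\geq n_0$.

The substitution $u_k(z,w)=(z'w')^{-k}\hat u_k(z/z',w/w')$ reduces the general
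case to $y=(1,1)$. It produces a left inverse in which every Taylor coefficient
of $u_k$ is a combination of Taylor coefficients of the $F_j$, multiplied by
Laurent monomials in $y$ of degree $j-k-1$.

A terminating solution is therefore determined by its parts with $n<n_0$. These
are subject to linear equations with coefficients in $\C(y)$, which proves the
first and the last statement. After clearing denominators, we may assume that
in these parts the coefficients of $U_k$ are polynomials of degree at most
$C-k$, for some $C$. If the coefficients of $U_k$ are Laurent polynomials
satisfying this bound below a given $n$, then those of $F_j$ have degree at most
$C-j+1$, and those of $u_k$ have degree at most $C-k$. By induction the solution
is tame.
\end{proof}

\begin{Lemma}\label{le3.2}
There is an integer $q$ such that every $U\in\cV_\K$ has the form
\begin{equation}\label{3.2}
U=Hc\,\ell+R,\qquad
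U_0=H_0\Bigl(c\,\ell+\sum_{|j|\leq q}c_j(\omega/\zeta)^j\Bigr),
\end{equation}
where $c,c_j\in\K^d$ and the entries of $R$ lie in $\cR[t]$.
\end{Lemma}

\begin{proof}
Fix $y\in\B$ with $z'w'\neq0$, and consider terminating solutions with complex
coefficients at this $y$. We prove the following by induction on $k\leq N+1$.
There is a finite set of the solutions in \leref{le2.2}, independent of $y$,
such that every terminating solution agrees modulo $t^k$ with a linear
combination of their columns.

Use $\zeta$ and $\ell$ as coordinates, so that $\omega=(w'/z')\zeta e^\ell$. The
line through $0$ and $y$ is $\ell=0$, and
$\zeta\pd_z+\omega\pd_w=\zeta\pd_\zeta$. Put $U_k=H_0v_k$. Then \eqref{2.1}
becomes
\begin{equation}\label{3.3}
(k+\zeta\pd_\zeta)v_k=H_0^{-1}\cL U_{k-1}.
\end{equation}
We expand in powers of $\ell$. By \eqref{3.3}, the coefficients of this
expansion converge and continue analytically along the segment from $x=0$
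towards $x=y$. Near $\zeta=0$ they are polynomials in $\log\zeta$ with
meromorphic coefficients.

Let $k\leq N$, and let $U'$ be the difference between a terminating solution and
the combination given by the induction hypothesis. It satisfies \eqref{2.1}, and
$U'_j=0$ for $j<k$. Hence $U'_k=H_0\varphi$, where $\varphi=\zeta^{-k}f(\ell)$
for a formal series $f$. The operator $\Delta$ lowers the order in $\zeta$ by
two, the other terms of $\cL$ lower it by at most one, and $H_0=I+O(\zeta)$. So
\eqref{3.3} gives, by induction on $j$,
\begin{equation}\label{3.4}
U'_{k+j}=\frac{(-1)^j}{j!}\Delta^j\varphi+
\text{terms }\zeta^n(\log\zeta)^if_{n,i}(\ell)\text{ with }n>-k-2j.
\end{equation}

Now take $j=N+1-k$. Only the solutions from \leref{le2.2} contribute to
$U'_{N+1}$, and $H_{N+1}=0$. Thus the entries of $U'_{N+1}$ belong to
$\zeta^{-r}\cO+\omega^{-r}\cO$, with $r$ independent of $y$. A homogeneous part
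of negative degree of such a function consists of monomials $\zeta^a\omega^b$
with $0\leq a<r$ or $0\leq b<r$, so it is killed by $\Delta^r$. By \eqref{3.4} we
obtain $\Delta^m\varphi=0$ with $m=j+r$. This is the differential equation
$$\prod_{i=0}^{m-1}(\pd_\ell-i)(\pd_\ell+k+i)\,f=0.$$
Its characteristic roots are simple, except for the double root $0$ when $k=0$.
Therefore $\varphi$ is a linear combination of the monomials $\zeta^a\omega^b$
with $a+b=-k$ and $0\leq\max(a,b)<m$, and of $\ell$ if $k=0$. Subtracting the
corresponding columns of $S^{a,b}$ and $S^{\log}$ completes the induction.

A tame element of $\cV$ can be specialized at every $y$ with $z'w'\neq0$. At
each such point it lies, modulo $t^{N+1}$, in the span of a fixed finite family
of series with coefficients in $\K$. By Cramer's rule it lies in the $\K$-span
of this family. This gives \eqref{3.2} for tame elements, and \leref{le3.1}
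extends it to $\cV_\K$.
\end{proof}

The vector $c=c(U)$ in \eqref{3.2} is unique and depends $\K$-linearly on $U$.
It vanishes on the columns of $H$.

\begin{Lemma}\label{le3.3}
A tame element of $\cR$ belongs to $\cO[y,(z'w'\zeta\omega)^{-1}]$.
\end{Lemma}

\begin{proof}
After multiplication by a power of $\zeta\omega$, the element is
$f(x,y)/h(y)$. Its Taylor coefficients are Laurent polynomials, whose poles
along $z'=0$ and $w'=0$ are no worse than those of $1/h$. Their total degrees
are bounded above, so only finitely many monomials in $y$ occur. The coefficient
of each monomial is a linear combination of the values of $f/h$ at finitely many
points $y$, and so it lies in $\cO$.
\end{proof}

The next lemma removes the logarithm. Its proof uses the theorem of Hurwitz that
a meromorphic function on a bidisc which is rational in each variable separately
is rational \cite[Chapter IX]{BM}.

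\begin{Lemma}\label{le3.4}
There are $U^1,\dots,U^s\in\cV$ with entries in
$\cO[y,\zeta^{-1},\omega^{-1},t]$, and rows $\beta_1,\dots,\beta_s$ with entries
in $\K$, such that
\begin{equation}\label{3.5}
H(x,y,t)=\sum_{i=1}^sU^i(x,y,t)\beta_i(y).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemmas \ref{le3.1}--\ref{le3.3}, it is enough to show that the kernel of $c$
on $\cV_\K$ is spanned by elements of $\cV$. Consider the finite-dimensional
$\C(y)$-spaces
$$G=\{U_0:U\in\cV\},\qquad G^+=\sum_{|j|\leq q}(\omega/\zeta)^jG,\qquad
G'=\{g\in G:\ell g\in G^+\},$$
and denote their $\K$-spans by a subscript $\K$. The Taylor coefficients of
$\ell$ are rational in $y$, so $G'_\K=\{g\in G_\K:\ell g\in G^+_\K\}$. The
elements of $G^+$ have degree at most one in $\ell$ over $\cR$, which implies
that $G'\subset\cR^d$. The columns of $H_0$ lie in $G_\K$, so \eqref{3.2} shows
that $H_0c(U)\in G'_\K$ for every $U\in\cV_\K$. Choose a tame basis
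$g_1,\dots,g_m$ of $G'$ and write
$$H_0c(U)=\sum_i\rho_i(U)g_i,\qquad \rho_i(U)\in\K.$$
The kernel of $c$ is the common kernel of the $\K$-linear forms $\rho_i$. We
shall prove that they take values in $\C(y)$ on $\cV$, which gives the lemma.

The $g_i$ are independent over $\K$. We can therefore choose operations
$\lambda_1,\dots,\lambda_m$, each taking a partial derivative in $x$ of one
component, such that $\tau=\det(\lambda_jg_i)$ is nonzero at $x=0$. Let
$U\in\cV$ be tame, and define $v_1,\dots,v_m$ by
$\lambda_jU_0=\sum_iv_i\lambda_jg_i$. From \eqref{3.2} we get
$$v_i=\rho_i(U)\,\ell+r_i/\tau,\qquad r_i\in\cR.$$
By Cramer's rule $\tau v_i$ is tame. Thus $\tau$, $\tau^2\pd_zv_i$ and
$\tau^2\pd_wv_i$ are tame elements of $\cR$. By \leref{le3.3}, both
$$\pd_zv_i=-\frac{\rho_i(U)}{\zeta}+\pd_z\frac{r_i}{\tau}
\qquad\text{and}\qquad
\pd_wv_i=\frac{\rho_i(U)}{\omega}+\pd_w\frac{r_i}{\tau}$$
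are quotients of elements of $\cO[y]$.

The Laurent coefficients at $z=z'$ of such a quotient are rational in $w'$, with
coefficients meromorphic in $z'$ and $w$. The residue of $\pd_zv_i$ at $z=z'$ is
$-\rho_i(U)$, so $\rho_i(U)$ is rational in $w'$. The residue of $\pd_wv_i$ at
$w=w'$ shows in the same way that it is rational in $z'$. By Hurwitz's theorem
$\rho_i(U)\in\C(y)$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of \thref{th1.1}]
We begin with (ii)$\Rightarrow$(i). From \eqref{1.4} we have
$\cL^pe^{t\cL}=\cM e^{t\Delta}\tM$. The right side is represented by $\Gamma$
times a polynomial in $t^{-1}$. Hence, at the level of Taylor series along the
diagonal, $\Gamma^{-1}\pd_t^p(\Gamma H)$ contains no positive powers of $t$. For
any Laurent series $R=\sum R_kt^k$,
$$\Gamma^{-1}\pd_t(\Gamma R)=\sum_k\bigl((k-1)R_k+\zeta\omega R_{k+1}\bigr)t^{k-1}.$$
If this has degree at most $j\geq0$ in $t$, then for $k\geq j+2$ the Taylor
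series of $R_k$ is divisible by every power of $\zeta\omega$, and so it is zero.
Applying this $p$ times, we see that $H_n$ vanishes to infinite order on the
diagonal for $n>p$. By \leref{le2.1} it is analytic in a suitable gauge, so it
vanishes near $(x_0,x_0)$.

We turn to (i)$\Rightarrow$(ii). Both conditions are gauge invariant, so by
\leref{le2.1} we may assume that $x_0=0$ and that we are in the setting of
Section 3. Let $\cD$ be the ring of scalar differential operators with
meromorphic coefficients in $\B$. For a column $K\in\cD^d$ put
$\delta K=\cL K-K\Delta$. The argument has four steps.

\smallskip
\emph{Step 1: $\cL^N=\sum_iK_i\beta_i$, where each $K_i$ is killed by a power of
$\delta$.}
Let $U$ be one of the solutions $U^i$ in \eqref{3.5}. Expanding the exponential,
we can write $\Gamma U=\sum_{n\leq N-1}\Psi_nt^n$, where
$$\Psi_n=\frac1\pi\sum_{k>n}U_k\,\frac{(-\zeta\omega)^{k-1-n}}{(k-1-n)!},
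\qquad (n+1)\Psi_{n+1}=\cL\Psi_n.$$
The first formula shows that $\Psi_n\in\cO[y]^d$ for all sufficiently negative
$n$. The second one extends this to all $n\leq-1$. The terms with $n\geq0$ are
killed by $\pd_t^N$. Therefore the entries of $\Gamma^{-1}\pd_t^N(\Gamma U)$,
which are Laurent polynomials in $t$, belong to $\cO[y,t^{\pm1}]$.

The functions $\Gamma^{-1}\pd_z^a\pd_w^b\Gamma$, $a,b\geq0$, form a basis of
$\cO[y,t^{\pm1}]$ over $\cO[t^{\pm1}]$. Thus $\pd_t^N(\Gamma U)=K(t)\Gamma$ for a
unique column $K(t)$ of differential operators in $x$, which is a Laurent
polynomial in $t$. The heat equation gives $\pd_tK=\delta K$. The lowest power
of $t$ in a nonzero solution of this equation is $t^0$, so
$K(t)=e^{t\delta}K(0)$ is a polynomial and a power of $\delta$ kills $K(0)$. Now
\eqref{3.5} gives
$$\cL^Ne^{t\cL}=\sum_iK_i(t)e^{t\Delta}\beta_i,$$
and it remains to set $t=0$.

\smallskip
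\emph{Step 2: factorization on one side.}
Let $\cI\subset\cD^d$ be the right $\cD$-module generated by the kernel of
$\delta$. We claim that if $\delta^{n+1}K=0$, then $K\Delta^r\in\cI$ for large
$r$. Let $E=z\pd_z+w\pd_w$. Since $[\Delta,E]=2\Delta$ and
$\delta(KP)=(\delta K)P+K[\Delta,P]$ for $P\in\cD$, the column
$$K\Delta^n-\frac{1}{2^nn!}(\delta^nK)E^n$$
is killed by $\delta^n$. The claim follows by induction on $n$. The formula
$\cL^jK=\sum_i\binom ji(\delta^iK)\Delta^{j-i}$ then shows that $\cL^jK\in\cI$
for large $j$. By Step 1, the columns of a power of $\cL$ lie in $\cI$.

The same argument applies to $\cL^T$. We obtain an integer $p$ and matrices $Q$,
$P$, $\tilde Q$, $\tilde P$ over $\cD$ such that
\begin{equation}\label{4.1}
\cL^p=QP=\tilde P\tilde Q,\qquad \cL Q=Q\Delta,\qquad
\tilde Q\cL=\Delta\tilde Q.
\end{equation}

\smallskip
\emph{Step 3: factorization on both sides.}
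Let $\cE\subset\cD$ be the centralizer of $\Delta$. The principal symbol of an
element of $\cE$ is a Killing tensor, and on a flat space every Killing tensor
is a polynomial in Killing fields \cite{T}. So $\cE$ is generated by $\pd_z$,
$\pd_w$ and $z\pd_z-w\pd_w$, and
$$\cE'=\cE[\Delta^{-1}]=
\C\langle\pd_z^{\pm1},\,z\pd_z-w\pd_w\rangle\otimes\C[\Delta^{\pm1}].$$
The first factor is a localization of the first Weyl algebra. Hence $\cE'$ is a
Noetherian domain of global dimension at most two \cite[Chapter 7]{MR}. Let
$\cF$ be its skew field of fractions, taken inside that of $\cD$.

Let $\cW$ be the right $\cF$-space spanned by the columns of $Q$. Every
$v\in\cW$ satisfies $\cL v=v\Delta$. The entries of $\tilde QQ$ lie in $\cE$, so
$v\mapsto\tilde Qv$ is an $\cF$-linear map $\cW\to\cF^r$, where $r$ is the number
of rows of $\tilde Q$. It is injective, because $\tilde P\tilde Qv=v\Delta^p$.
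Put
$$\cN=\{v\in\cW:\tilde Qv\in(\cE')^r\}.$$
This right $\cE'$-module contains the columns of $Q$. The quotient
$(\cE')^r/\tilde Q\cN$ is finitely generated and torsion free, so it embeds in a
free module. Thus $\cN$ is the kernel of a map of finitely generated free
modules, and it is finitely generated and projective.

Choose a dual basis $v_i\in\cN$, $\xi_i\in\mathrm{Hom}(\cN,\cE')$. Each $\xi_i$
extends to an $\cF$-linear form on $\cW$. We may therefore identify it with a row
$f_i\tilde Q$, where $f_i$ has entries in $\cF$, and then
$\xi_i\cL=\Delta\xi_i$. From $\sum v_i\xi_iQ=Q$ and \eqref{4.1} we get
$$\sum_iv_i\xi_i\cL^p=\cL^p,\qquad v_i\Delta^p=\tilde P(\tilde Qv_i),\qquad
\Delta^p\xi_i=(\xi_iQ)P.$$
The entries of $\tilde Qv_i$ and $\xi_iQ$ lie in $\cE'$. So for large $j$ the
columns $v_i\Delta^j$ and the rows $\Delta^j\xi_i$ have entries in $\cD$. Let
$\cM$ and $\tM$ be the matrices with these columns and rows. They satisfy the
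two intertwining relations, and $\cM\tM=\sum v_i\xi_i\cL^{2j}=\cL^{2j}$.

\smallskip
\emph{Step 4: $\cM$ and $\tM$ have no poles.}
Let $\sigma_j(x,\eta)$ be the part of degree $j$ of the full symbol of $\cM$.
The relation $\cL\cM=\cM\Delta$ means that
$$\bigl(\eta_2(\pd_z+B)+\eta_1(\pd_w+A)\bigr)\sigma_j=-\cL\sigma_{j+1}.$$
Suppose that $\cM$ has a pole along some curve, and take the largest $j$ for
which $\sigma_j$ has one. For generic $\eta$ the left side has a pole of higher
order there, while the right side has none. This is impossible. The same
argument applies to $\tM^T$, and (ii) is proved.
\end{proof}

\begin{proof}[Proof of \thref{th1.2}]
By \leref{le2.1} we may work in the setting of Section 3. Let $\K_0\subset\K$ be
the field generated by the holomorphic functions of $z'$ alone and those of $w'$
alone. It is stable under differentiation. Take the solutions $U^i$ in
\eqref{3.5} to be linearly independent, and consider $U=\sum U^ib_i$ with
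$b_i\in\K$.

Choose $q$ so that all $(\zeta\omega)^qU^i$ have entries in $\cO[y,t]$. Then $U$
has no pole along $\zeta=0$ if and only if
$$\sum_i\pd_z^n\bigl((\zeta\omega)^qU^i\bigr)\big|_{z=z'}\,b_i=0,
\qquad 0\leq n<q.$$
Expanding in $w$ and $t$, we obtain linear equations for the $b_i$ whose
coefficients are holomorphic in $z'$ and polynomial in $w'$. The absence of a
pole along $\omega=0$ gives similar equations. So the combinations without poles
have a basis in which all $b_i$ lie in $\K_0$.

On the other hand, by \eqref{3.5} and the uniqueness of regular solutions of
\eqref{2.1}, these combinations are exactly the columns $Hc$ with $c\in\K^d$.
Hence there is $\gamma\in GL_d(\K)$ such that the Taylor coefficients of
$\Phi=H\gamma(y)$ at $x=0$ lie in $\K_0$.

Let $A^\gamma$, $B^\gamma$, $V^\gamma$ be the coefficients of
$\gamma^{-1}\cL\gamma$, evaluated at $y$. Since $\Gamma\Phi$ represents
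$e^{t\cL}\gamma$, we have
$$\pd_t(\Gamma\Phi)=\Delta_y(\Gamma\Phi)-\pd_{z'}(\Gamma\Phi A^\gamma)
-\pd_{w'}(\Gamma\Phi B^\gamma)+\Gamma\Phi V^\gamma.$$
Write $\Phi=\sum\Phi_kt^k$. The lowest order in $t$ gives
$$\zeta B^\gamma+\omega A^\gamma=
\Phi_0^{-1}(\zeta\pd_{z'}+\omega\pd_{w'})\Phi_0.$$
Taking the coefficients of $z$ and $w$, we see that $A^\gamma$ and $B^\gamma$
have entries in $\K_0$. The next order in $t$ gives the same for $V^\gamma$.
\end{proof}

\begin{proof}[Proof of \thref{th1.3}]
Put $\Pi^\perp=I-\Pi$. Holomorphy of the subbundle is the operator identity
$\Pi^\perp\circ\pd_w\circ\Pi=0$, whose adjoint is
$\Pi\circ\pd_z\circ\Pi^\perp=0$. Define
\begin{align*}
\cM&=\pd_w\circ\Pi+\pd_z\circ\Pi^\perp=\pd_z+i\pd_{x_2}\circ\Pi,\\
\tM&=\pd_z\circ\Pi+\pd_w\circ\Pi^\perp=\pd_w-i\pd_{x_2}\circ\Pi.
\end{align*}
The two identities give $\Pi\cM=\pd_w\circ\Pi$ and
$\Pi^\perp\cM=\pd_z\circ\Pi^\perp$, so $\tM\cM=\Delta$. Denoting derivatives of
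$\Pi$ by subscripts, we have $[\cM,\tM]=-i\pd_{x_2}\circ\Pi_{x_1}$. Thus
$\cL=\cM\tM$, and \eqref{1.4} holds with $p=1$. By \thref{th1.1}, $H_2=0$.

The connection of $\cL$ is given by $\pd_z-\Pi_{x_1}$ and $\pd_w+\Pi_{x_1}$. The
commutator of these two operators is $\Pi_{x_1x_1}$, and \eqref{2.1} gives
$$H_1(x,x)=\Pi_{x_1}^2-\tfrac i2\,\Pi_{x_1x_2}.$$
Taking the trace for $d=2$, we obtain \eqref{1.6}.

A line subbundle preserved by $\cL$ is parallel and is preserved by $H_1(x,x)$.
For $d=2$ the matrix $\Pi_{x_1}^2$ is scalar, so the line is a common eigenspace
of the traceless Hermitian matrices
$$\Pi_{x_1x_1}=\Pi_{zz}+\Pi_{ww}+2\Pi_{zw},\qquad
\Pi_{x_1x_2}=i(\Pi_{zz}-\Pi_{ww}).$$
They must then be linearly dependent. Differentiating
$\Pi_z=\Pi^\perp\Pi_z\Pi$ shows that $\Pi_{zz}=\Pi^\perp\Pi_{zz}\Pi$, and that
$\Pi_{zw}=[\Pi_z,\Pi_w]$ commutes with $\Pi$ and is nonzero where $\phi'\neq0$.
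Linear dependence therefore forces $\Pi_{zz}=0$. Then $\Pi$ is a polynomial. A
polynomial Hermitian projector is bounded on the whole plane, so it is constant,
a contradiction.
\end{proof}

\begin{Remark}\label{re4.1}
The implication (i)$\Rightarrow$(ii) is false in dimension three. Let $e$ be a
nonzero matrix with $e^2=0$, and consider $\nabla^2+e/|x|$ on a ball in
$\mathbb{R}^3\setminus\{0\}$. Here $H_0=I$ and $H_1=e\,h$, where
$$h(x,y)=\int_0^1\frac{ds}{|y+s(x-y)|}.$$
Since $h$ is harmonic in $x$, we have $H_2=0$. If \eqref{1.4} held, the $p$th
time derivative of the heat kernel would be the Gaussian times a finite sum of
terms $f(x)g(y)t^j$. Looking at the lowest power of $t$ in the component along
$e$, we would find that the functions $x\mapsto|x-y|^{2p}h(x,y)$ span a
finite-dimensional space. But each of them continues analytically to the
complement of the ray opposite to $y$, and is unbounded near that ray. So those
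with different rays are linearly independent.
\end{Remark}

\begin{Remark}\label{re4.2}
Berest's conjecture \cite{B2} concerns scalar operators, and it asks for a
nonzero \emph{function} $\Theta$ that is killed by a power of $\delta$. For
systems one has to allow differential operators, as in \thref{th1.1}. Indeed,
take \eqref{1.5} with $d=2$, and suppose that $\delta^n\Theta=0$ for a nonzero
column of functions of $x$. Then $\tM\Theta$ is killed by $n$ commutations with
$\Delta$, so its principal symbol is polynomial along every line. It follows
that $\Pi\Theta$ and $\Pi^\perp\Theta$ are polynomials, which forces $\phi$ to be
rational. We do not know whether a self-adjoint operator \eqref{1.1} with a
finite expansion can have transcendental gauge invariants.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AM} M.~Adler and J.~Moser, {\em On a class of polynomials connected
with the Korteweg-de Vries equation}, Comm. Math. Phys. 61 (1978), 1--30.

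\bibitem{B1} Yu.~Berest, {\em Solution of a restricted Hadamard problem on
Minkowski spaces}, Comm. Pure Appl. Math. 50 (1997), 1019--1052.

\bibitem{B2} Yu.~Berest, {\em Hierarchies of Huygens' operators and Hadamard's
conjecture}, Acta Appl. Math. 53 (1998), 125--185.

\bibitem{BC} Yu.~Berest and O.~Chalykh, {\em Deformed Calogero--Moser operators
and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem{BEG} Yu.~Berest, P.~Etingof and V.~Ginzburg, {\em Cherednik algebras
and differential operators on quasi-invariants}, Duke Math. J. 118 (2003),
279--337.

\bibitem{BL} Yu.~Berest and I.~Lutsenko, {\em Huygens' principle in Minkowski
spaces and soliton solutions of the Korteweg-de Vries equation}, Comm. Math.
Phys. 190 (1997), 113--132.

\bibitem{BV} Yu.~Berest and A.~Veselov, {\em Huygens' principle and
integrability}, Russian Math. Surveys 49 (1994), no.~6, 5--77.

\bibitem{BM} S.~Bochner and W.~T.~Martin, {\em Several Complex Variables},
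Princeton University Press, 1948.

\bibitem{CFV} O.~Chalykh, M.~Feigin and A.~Veselov, {\em Multidimensional
Baker--Akhiezer functions and Huygens' principle}, Comm. Math. Phys. 206 (1999),
533--566.

\bibitem{CGV} O.~Chalykh, V.~Goncharenko and A.~Veselov, {\em Multidimensional
integrable Schr\"odinger operators with matrix potential}, J. Math. Phys. 40
(1999), 5341--5355.

\bibitem{Gu} P.~G\"unther, {\em Huygens' Principle and Hyperbolic Equations},
Academic Press, 1988.

\bibitem{Hadamard} J.~Hadamard, {\em Lectures on Cauchy's Problem in Linear
Partial Differential Equations}, Yale University Press, 1923.

\bibitem{I} P.~Iliev, {\em Finite heat kernel expansions on the real line},
arXiv:math-ph/0504046.

\bibitem{L} J.~E.~Lagnese, {\em A solution of Hadamard's problem for a
restricted class of operators}, Proc. Amer. Math. Soc. 19 (1968), 981--988.

\bibitem{LS} J.~E.~Lagnese and K.~L.~Stellmacher, {\em A method of generating
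classes of Huygens' operators}, J. Math. Mech. 17 (1967), 461--472.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, {\em Noncommutative Noetherian
Rings}, Wiley, 1987.

\bibitem{Mo} C.~B.~Morrey, {\em On the analyticity of the solutions of analytic
non-linear elliptic systems of partial differential equations, I}, Amer. J.
Math. 80 (1958), 198--218.

\bibitem{N} R.~G.~Novikov, {\em On determination of a gauge field on
$\mathbb{R}^d$ from its non-abelian Radon transform along oriented straight
lines}, J. Inst. Math. Jussieu 1 (2002), 559--629.

\bibitem{P} G.~P.~Paternain, {\em B\"acklund transformations for transparent
connections}, arXiv:0905.1598.

\bibitem{T} G.~Thompson, {\em Killing tensors in spaces of constant curvature},
J. Math. Phys. 27 (1986), 2693--2699.

\bibitem{U} K.~Uhlenbeck, {\em Harmonic maps into Lie groups (classical
solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.

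\bibitem{W} R.~S.~Ward, {\em Soliton solutions in an integrable chiral model in
$2+1$ dimensions}, J. Math. Phys. 29 (1988), 386--389.

\end{thebibliography}

\end{document}
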